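\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{pr}}

\title{Degrees of closed points on hypersurfaces of degree at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voisin proved that quartic threefolds and fourfolds satisfy no Coray type bound on the degrees of their closed points. We extend this to every degree $d\geq4$, every dimension $n\geq2$ and every characteristic: after a generic point of degree $N$ is adjoined to the generic hypersurface, all closed points of smaller degree have degree divisible by $d$. We determine exactly the complete intersections for which the analogous statement holds. When $d\geq 4$ is a prime power, we show that a Coray type bound holds over the fields of transcendence degree $r$ over $\C$ if and only if $n+2>d^r$, which is the range of the Tsen--Lang theorem.
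\end{abstract}

\section{Introduction}
\subsection{Statement of the results}
Varieties are assumed geometrically integral. The \emph{index} of a projective scheme $V$ over a field is the greatest common divisor of the degrees of its closed points. For a prime $p$, we write $m_p(V)\leq\infty$ for the least degree prime to $p$ of a closed point of $V$. This is also the least degree prime to $p$ of an effective $0$-cycle, so it cannot increase when the field is extended.

A class of varieties, defined over varying fields, \emph{satisfies a Coray type bound} if there is an integer $N_0$ such that, on each member of index $1$, the closed points of degree $\leq N_0$ have globally coprime degrees. The basic examples are the following.

\begin{theo}\label{known}
(i) (Springer, Amer, Brumer; see \cite[\S18]{EKM}) A quadric, or an intersection of two quadrics, which has a point of odd degree has a rational point.

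(ii) (Alexeev--Schreieder \cite{AS}, after Coray \cite{Coray} and Voisin \cite{Vdp}) A cubic surface of index $1$ has a rational point.

(iii) (Colliot-Th\'el\`ene \cite{CT}) In characteristic $0$, del Pezzo surfaces satisfy a Coray type bound.
\end{theo}

For Fano hypersurfaces, the next question is \cite[Question 1.3]{V}, where it is traced back to \cite{CT}.

\begin{question}\label{question}
For which $d$ and $n$ do smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ satisfy a Coray type bound?
\end{question}

To our knowledge, the only negative answers in the literature for Fano hypersurfaces are those given by the following theorem.

\begin{theo}[Voisin {\cite[Theorem 1.4]{V}}]\label{voisin}
In characteristic $0$, let $X$ be the generic quartic threefold or fourfold, the generic quartic or sextic double solid, or the generic sextic or octic double fourfold. For each odd $N\geq7$, one has $m_2(X_L)=N$ for some extension $L$ of the field of definition of $X$.
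\end{theo}

Let $k$ be any field, let $n,c\geq1$, and let $\mathbf d=(d_1,\ldots,d_c)$ with all $d_i\geq2$. Denote by $B$ the affine space over $k$ of tuples of forms of degrees $d_1,\ldots,d_c$ in $n+c+1$ variables. The tautological tuple defines the \emph{generic complete intersection} $X\subset\PP^{n+c}_K$, where $K=k(B)$. As in \cite{V}, let $X_0^{(N)}$ be the open set of reduced cycles in the symmetric product $X^{(N)}$, and put $L_N=K(X^{(N)}_0)$. The universal cycle gives a closed point $\gamma_N$ of degree $N$ on $X_{L_N}$. Our first main result is the following.

\begin{theo}\label{main}
Over any field $k$, the following conditions are equivalent.

(a) One has $n\geq2$, and $\mathbf d$ is not one of $(2)$, $(3)$, $(2,2)$.

(b) For every $N\geq1$, every closed point of $X_{L_N}$ of degree $<N$ has degree divisible by each of $d_1,\ldots,d_c$.

In particular, if $X$ is the generic hypersurface of degree $d\geq4$ and dimension $n\geq2$, then $X_{L_N}$ has an effective $0$-cycle of degree $M\leq N$ if and only if $M=N$ or $d$ divides $M$.
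\end{theo}

If $N$ is prime to $d$, the hypersurface $X_{L_N}$ has index $1$. Question \ref{question} thus has a negative answer for all $d\geq4$ and $n\geq2$, in every characteristic, even if the bound is allowed to depend on a variety $X$ and is only required to hold for its base changes. The statements on double covers in Theorem \ref{voisin} extend as well.

\begin{theo}\label{cyclic}
Let $n\geq3$ and $d\geq4$, and let $e\geq2$ be a divisor of $d$ which is invertible in $k$. Let $X$ be the cyclic cover $y^e=f(x)$ of $\PP^n_K$, where $f$ is the generic form of degree $d$ and $K$ is generated over $k$ by its coefficients. Define $L_N$ as above. Then, for every $N\geq1$, every closed point of $X_{L_N}$ of degree $<N$ has degree divisible by $e$.
\end{theo}

The transcendence degree of $L_N$ tends to infinity with $N$ (cf.\ \cite[Remark 1.5]{V}), so one might still hope for a bound over small fields. By the Tsen--Lang theorem \cite{Lang}, a form of degree $d$ in more than $d^r$ variables has a nontrivial zero over any field of transcendence degree $r$ over $\C$. Our second main result shows that, for prime power degrees, there is no bound outside this range.

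For $q\geq2$ and $\nu\leq q^r$, write $i=i_1+i_2q+\cdots+i_rq^{r-1}$ in base $q$, and set
\[
\Phi_{q,\nu}(t_1,\ldots,t_r)=\sum_{i=0}^{\nu-1}t_1^{i_1}\cdots t_r^{i_r}\,x_i^q .
\]

\begin{theo}\label{small}
Let $d\geq4$ be a power of a prime $p$, let $n\geq2$, and assume $n+2\leq d^r$. Put $K=\C(t_1,\ldots,t_r)$.

(i) Let $X\subset\PP^{n+1}_K$ be the smooth hypersurface defined by $\Phi_{d,n+2}(t_1,\ldots,t_r)$. For every $N$ prime to $p$, there is a finite extension $L$ of $K$ such that $m_p(X_L)=N$.

(ii) There is a single algebraic extension $F$ of $K$ such that every positive integer prime to $p$ equals $m_p(X')$ for some smooth hypersurface $X'\subset\PP^{n+1}_F$ of degree $d$.
\end{theo}

For example, every odd positive integer is the least odd degree of a closed point of the quartic threefold
\[
x_0^4+sx_1^4+s^2x_2^4+s^3x_3^4+tx_4^4=0
\]
over some finite extension of $\C(s,t)$. Combining Theorem \ref{small} with the Tsen--Lang theorem gives the exact threshold.

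\begin{coro}\label{threshold}
Let $d\geq4$ be a prime power and let $n\geq2$. Smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ over fields of transcendence degree $r$ over $\C$ satisfy a Coray type bound if and only if $n+2>d^r$.
\end{coro}

For the other degrees, a transcendence degree logarithmic in $n$ still suffices.

\begin{theo}\label{composite}
Let $d\geq4$ and $n,r\geq2$. Let $q$ be a power of a prime $p$ such that $q$ divides $d$, $(d,p)\neq(6,3)$ and $n+2\leq q^r$. There is a smooth hypersurface $X\subset\PP^{n+1}$ of degree $d$ over $K=\C(t_1,\ldots,t_r)$ such that, for every $N$ prime to $p$, one has $m_p(X_L)=N$ for some finite extension $L$ of $K$.
\end{theo}

\begin{rema}
Two points are not settled here. For cubics, Theorem \ref{main} says only that (b) fails. We do not decide Question \ref{question} for $d=3$ and $n\geq3$, where the Cassels--Swinnerton-Dyer conjecture predicts a bound. Also, when $d$ is not a prime power, we only show that the least $r$ for which the bound fails lies between $\lceil\log_d(n+2)\rceil$ and $\lceil\log_2(n+2)\rceil$.
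\end{rema}

\subsection{Outline of the methods and plan of the paper}
\subsubsection{Generic surfaces and the small diagonal}
Theorem \ref{voisin} is proved by specializing to characteristic $2$, where differential forms appear, and applying Mumford's rank argument \cite{Mumford}. The restriction to dimensions $3$ and $4$ comes from estimates for inseparable traces. We apply Mumford's argument only to surfaces, in Section \ref{secsurf}. The condition on $\mathbf d$ in Theorem \ref{main}(a) says precisely that complete intersection surfaces of multidegree $\mathbf d$ have $p_g>0$.

We take from \cite[\S3.1]{V} the idea of restricting a hypothetical cycle to a copy of the variety, where its class can be computed. Working on the ordinary power, which is smooth, lets us use the small diagonal for this, and removes any condition on $N$. To cover all characteristics we replace forms by $\ell$-adic classes that survive at the generic point, an idea due to Bloch \cite[Appendix to Lecture 1]{Bloch}. We detect such classes by Frobenius eigenvalues, as in \cite{Esnault}.

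\subsubsection{Adding one variable}
In Section \ref{sechigher} we pass from $f(x)=0$ to $f(x)=ty^d$ over a Laurent series field. A point of the second hypersurface whose degree is not divisible by $d$ reduces to a point of the first. Lower bounds for degrees thus propagate from surfaces to all dimensions, and in particular into the Fano range. The valuation argument is the classical one for anisotropic forms \cite{Lang,Springer}. Colliot-Th\'el\`ene \cite{CTcubic} added variables in this way to construct cubics whose $\mathrm{CH}_0$ is not universally trivial.

\subsubsection{Lowering the transcendence degree}
Mumford's argument needs a base whose dimension grows with $N$, so Section \ref{secsmall} uses a different method. For a smooth hypersurface $Y$ of dimension $\geq2$, we show that $Y^{(N)}$ dominates no non-uniruled variety of smaller positive dimension. Such statements are due to Lin \cite{Lin} for Hilbert schemes of K3 surfaces, and to Lazi\'c and Peternell \cite{LP} for Calabi--Yau and irreducible symplectic varieties. The theorem of Graber, Harris, Mazur and Starr \cite{GHMS} then allows us to create a cycle of degree $N$ by a finite extension of the function field of a curve, without creating any new smaller degree.

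\section{Mumford's argument for generic surfaces}\label{secsurf}
This section proves the case $n=2$ of the implication (a)$\Rightarrow$(b), in a slightly stronger form.

\begin{prop}\label{surface}
Let $S$ be the generic complete intersection surface of multidegree $\mathbf d\neq(2),(3),(2,2)$ over any field $k$. If $S_{L_N}$ has an effective $0$-cycle of degree $M<N$, then $D:=d_1\cdots d_c$ divides $M$.
\end{prop}

We start with a standard specialization statement (cf.\ \cite[Lemme 2.10]{CT}).

\begin{lemm}\label{special}
Let $T$ be a regular integral Noetherian scheme and $\mathcal Y\to T$ a projective morphism. If the generic fiber has an effective $0$-cycle of degree $M$, so does the fiber over any field-valued point of $T$.
\end{lemm}
\begin{proof}
Over a discrete valuation ring, the closure of a closed point of the generic fiber is finite and flat, which gives the result. In general, a regular system of parameters at a point $t\in T$ joins the function field of $T$ to $\kappa(t)$ by a chain of discrete valuation rings. One then extends scalars from $\kappa(t)$.
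\end{proof}

We apply this lemma to the following scheme, defined for any $n$. Let $\mathcal X\subset B\times\PP^{n+c}$ be the universal zero locus, and $\mathcal X^\circ$ the open set where the Jacobian matrix of the forms has rank $c$. Remove the diagonals from the $N$-th fiber power of $\mathcal X^\circ$ over $B$, and let $T_N$ be the quotient by the free action of $\mathfrak S_N$. Then $T_N$ is smooth over $B$ with generic fiber $X_0^{(N)}$. It is therefore regular and integral, with function field $L_N$. A point of $T_N$ with values in a field $F$ is a tuple of forms over $F$, together with an \'etale subscheme of length $N$ of its zero locus along which the Jacobian matrix has rank $c$. The construction also makes sense with a regular Noetherian domain in place of $k$.

Here is the form of Mumford's argument that we need. Cohomology is geometric \'etale cohomology with coefficients in $\overline{\mathbb Q}_\ell$, where $\ell$ is different from the characteristic.

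\begin{lemm}\label{mumford}
Let $S$ be a smooth projective surface over a finite field $\F$. Let $\alpha\in H^2(S)$ be an eigenvector of the geometric Frobenius, whose eigenvalue $\lambda$ is a unit at some place above $\mathrm{char}\,\F$. Let $\Gamma$ be an effective cycle of codimension $2$ on $S^N\times S$, of degree $M$ over $S^N$, such that
\[
\Gamma^*\alpha=u\sum_{i=1}^N\pr_i^*\alpha\quad\text{with }u\neq0.
\]
Then $M\geq N$.
\end{lemm}
\begin{proof}
The class $\beta=(\Gamma^*\alpha)^N\in H^{2N}(S^N)$ is nonzero, since its K\"unneth component in $H^2(S)^{\otimes N}$ is $u^NN!\,\alpha^{\otimes N}$. It is an eigenvector with eigenvalue $\lambda^N$. For a proper closed subset $Z\subset S^N$, the Frobenius eigenvalues on $H^{2N}_Z(S^N)$ are divisible by $|\F|$ as algebraic integers. This follows from purity and Deligne's integrality theorem; see \cite[\S2]{Esnault}. Since $\lambda^N$ is not divisible by $|\F|$, the class $\beta$ is nonzero on every dense open subset of $S^N_{\overline\F}$.

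We now work over $\overline\F$. After a finite extension of the function field of $S^N$, possibly inseparable, the generic fiber of $\Gamma$ becomes a sum of $M$ rational points, with repetitions allowed. So there are a dense open set $U\subset S^N$, a finite flat surjection $\pi:U'\to U$ with $U'$ smooth and irreducible, and morphisms $g_1,\ldots,g_M:U'\to S$ whose graphs add up to $(\pi\times\mathrm{id})^*\Gamma$. After shrinking $U$, all the $g_j$ take values in an affine open set $S'\subset S$. With $g=(g_j):U'\to(S')^M$, we have
\[
\pi^*(\beta|_U)=g^*\Big(\sum_{j=1}^M\pr_j^*\alpha\Big)^N .
\]
If $M<N$, then $H^{2N}((S')^M)=0$ by Artin vanishing, because $(S')^M$ is affine of dimension $2M$. The trace shows that $\pi^*$ is injective, so $\beta|_U=0$. This is a contradiction.
\end{proof}

The next lemma and its proof are taken from \cite[Lemma 3.6]{V}, where hypersurfaces are treated. Let $H_1,H_2$ be the pull-backs of the hyperplane class $H$ to $S\times S$.

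\begin{lemm}\label{chow}
For the generic complete intersection surface $S$, the group $\mathrm{CH}^2(S\times S)$ is generated by the diagonal $\Delta$ and by $H_1^2$, $H_1H_2$, $H_2^2$.
\end{lemm}
\begin{proof}
Two distinct points impose independent conditions on forms of any positive degree. The complement of the diagonal in $\mathcal X\times_B\mathcal X$ is thus a vector bundle over the complement of the diagonal in $\PP^{c+2}\times\PP^{c+2}$. Its Chow ring is generated by the two hyperplane classes, and surjects onto that of its generic fiber $(S\times S)\setminus\Delta$. The localization sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
We first reduce to a finite field $k$. The given cycle is already defined when $k$ is replaced by a finitely generated subfield. Such a field is the fraction field of a regular finitely generated $\mathbb Z$-algebra $A$. Form $T_N$ over $A$, and apply Lemma \ref{special} to the generic point of its fiber over a closed point of $\mathrm{Spec}\,A$. This gives the reduction.

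Pull the cycle back to $K(S^N)$ and take its closure. We obtain an effective $\mathfrak S_N$-invariant cycle $\Gamma$ of codimension $2$ on $S^N\times S$, of degree $M$ over $S^N$. Let $\delta:S\to S^N$ be the small diagonal. By Lemma \ref{chow}, there are integers $a,b_0,b_1,b_2$ with
\begin{equation}\label{relation}
(\delta\times\mathrm{id})^*\Gamma=a\Delta+b_0H_2^2+b_1H_1H_2+b_2H_1^2\quad\text{in }\mathrm{CH}^2(S\times S).
\end{equation}
Comparing degrees over the first factor gives $M=a+b_0D$. It remains to show that $a=0$.

Spread out $\Gamma$ and (\ref{relation}) over a dense open subset of $B$. By Illusie's theorem \cite{Illusie}, the smooth ordinary complete intersections form a dense open subset of $B$. We may therefore specialize to a closed point, and assume that $S$ is a smooth ordinary complete intersection over a finite field $\F$. The cycle $\Gamma$ is still effective, invariant and of degree $M$, and (\ref{relation}) still holds.

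We have $K_S=\mathcal O_S(\sum_i(d_i-1)-3)$, so $p_g(S)>0$ by the hypothesis on $\mathbf d$. As $S$ is ordinary, its Newton and Hodge polygons agree. Hence Frobenius has an eigenvalue $\lambda$ on $H^2(S)$ which is a unit at a place above $\mathrm{char}\,\F$; here we use that the crystalline and $\ell$-adic characteristic polynomials coincide \cite{KM}. Let $\alpha$ be a corresponding eigenvector. Since $\lambda\neq|\F|$, we have $\alpha\cdot H=0$. So the right hand side of (\ref{relation}) sends $\alpha$ to $a\alpha$.

Since $H^1(S)=0$, we have $H^2(S^N)=\bigoplus_i\pr_i^*H^2(S)$. The invariance of $\Gamma$ gives $\Gamma^*\alpha=\sum_i\pr_i^*\alpha'$ for a single class $\alpha'$. Applying $\delta^*$, we find $N\alpha'=a\alpha$. Thus
\[
\Gamma^*\alpha=\frac aN\sum_{i=1}^N\pr_i^*\alpha .
\]
As $M<N$, Lemma \ref{mumford} forces $a=0$.
\end{proof}

\section{Degrees of points in dimension $\geq3$}\label{sechigher}
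We now prove Theorems \ref{main} and \ref{cyclic}. Let $L$ be a field and $F$ an extension of $L((t))$ of finite degree $M$. Denote by $v$ the valuation of $F$, with value group $\mathbb Z$, and by $L'$ its residue field. Since $L((t))$ is complete,
\begin{equation}\label{ef}
M=v(t)\,[L':L].
\end{equation}
A vector $x$ over $F$ is \emph{primitive} if the least valuation of its coordinates is $0$. It then has a nonzero reduction $\overline x$ over $L'$.

\begin{lemm}\label{reduce}
Let $f$ be a form over $L$ and let $e$ be a positive integer not dividing $M$. If $x$ is primitive and $f(x)=ty^e$ for some $y\in F$, then $f(\overline x)=0$.
\end{lemm}
\begin{proof}
Otherwise $0=v(f(x))=v(t)+e\,v(y)$. Then $e$ divides $v(t)$, hence $M$ by (\ref{ef}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (a)$\Rightarrow$(b) by induction on $n$, the case $n=2$ being Proposition \ref{surface}. Assume (b) for the generic complete intersection $X=\{f_1=\cdots=f_c=0\}$ of dimension $n$. Fix $N$ and $i$, and put $L=K(X_0^{(N)})$. Define $X'\subset\PP^{n+c+1}_{L((t))}$ by
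\[
f_i(x)=ty^{d_i},\qquad f_j(x)=0\quad(j\neq i).
\]
Its hyperplane section $y=0$ is $X_{L((t))}$, along which the Jacobian matrix has rank $c$. These equations and the \'etale subscheme $\gamma_N$ of that section therefore define an $L((t))$-point of the scheme $T_N$ attached to dimension $n+1$.

Suppose that (b) fails in dimension $n+1$, for a closed point of degree $<N$ not divisible by $d_i$. By Lemma \ref{special}, $X'$ has an effective $0$-cycle of the same degree. One of its points $(x:y)$ has a degree $M<N$ not divisible by $d_i$. The first equation shows that $x\neq0$, so we may take $x$ primitive. By Lemma \ref{reduce}, $f_i(\overline x)=0$, and clearly $f_j(\overline x)=0$ for $j\neq i$. By (\ref{ef}), the closed point of $X_L$ defined by $\overline x$ has degree dividing $M$. This degree is $<N$ and is not divisible by $d_i$, contrary to the induction hypothesis.

Conversely, suppose that (a) fails. If $n=1$, take $N\equiv1 \pmod{d_1\cdots d_c}$ large. By Riemann--Roch, $\gamma_N$ minus a hyperplane section is equivalent to an effective divisor, which contradicts (b). If $\mathbf d=(3)$, the line spanned by $\gamma_2$ gives a rational point of $X_{L_2}$. If $\mathbf d=(2)$ or $(2,2)$, then $X_{L_3}$ has a rational point by Theorem \ref{known}(i).

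The last assertion follows from (b), since a general line cuts out an effective $0$-cycle of degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Define $T_N$ as in Section \ref{secsurf}, using the relative smooth locus of the universal cyclic cover over the affine space of forms. It is again regular and integral, with function field $L_N$.

Let $Y=\{f=0\}\subset\PP^n_K$. This is the generic hypersurface of degree $d\geq4$ and dimension $n-1\geq2$. Put $L=K(Y_0^{(N)})$. The smooth cyclic cover $X'$ with equation $y^e=t^{-1}f(x)$ over $L((t))$ contains $Y_{L((t))}$, hence an \'etale subscheme of length $N$. It thus defines an $L((t))$-point of $T_N$.

If the theorem fails, Lemma \ref{special} gives a closed point of $X'$ of degree $M<N$ not divisible by $e$. By Lemma \ref{reduce}, $Y_L$ has a closed point of degree dividing $M$. Since $e$ divides $d$, this contradicts Theorem \ref{main}.
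\end{proof}

\section{The case of small transcendence degree}\label{secsmall}
\subsection{Rational images of symmetric products}
The first lemma is a form of the known negativity of differential forms on hypersurfaces (cf.\ \cite{Schneider}).

\begin{lemm}\label{negative}
Let $Y\subset\PP^{m+1}_\C$ be a smooth hypersurface of degree $d\geq2$, and let $0<j<m$. If a line bundle $\mathcal L$ has a nonzero map to $\Omega_Y^j$, then $\mathcal L\cdot H^{m-1}<0$.
\end{lemm}
\begin{proof}
If $m\geq3$, the Lefschetz theorems give $\mathrm{Pic}\,Y=\mathbb ZH$ and $H^0(Y,\Omega^j_Y)=0$, and the result follows.

Let $m=2$ and $Y=\{f=0\}$. For general $z\in\C^4$, the polar curve $C_z=Y\cap\{\sum z_i\partial_if=0\}$ is a smooth connected member of $|(d-1)H|$, by Bertini. The section $\sum z_i\partial_i$ of $T_{\PP^3}(-1)$ is tangent to $Y$ along $C_z$. Contracting with it gives a map $\mathcal L(1)|_{C_z}\to\mathcal O_{C_z}$. The pairs $(y,z)$ with $y\in C_z$ form a vector bundle over $Y$, which dominates $\C^4$ and surjects onto $T_Y(-1)$. So the contraction is nonzero for general $z$. Hence $\mathcal L(1)\cdot C_z\leq0$, and $\mathcal L\cdot H<0$.
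\end{proof}

\begin{prop}\label{images}
Let $Y$ be a smooth complex hypersurface of dimension $m\geq2$ and degree $\geq2$. Let $R$ be a smooth projective variety which is not uniruled. If there is a dominant rational map $Y^{(N)}\dashrightarrow R$, then $\dim R$ is $0$ or $mN$.
\end{prop}
\begin{proof}
Put $\rho=\dim R$. The induced map $g:Y^N\dashrightarrow R$ is defined in codimension $1$. So $g^*K_R$ extends to a line bundle $\mathcal L$ on $Y^N$, with a nonzero map
\begin{equation}\label{plucker}
\mathcal L\longrightarrow\Omega^\rho_{Y^N}=\bigoplus_j\Omega_Y^j\boxtimes\Omega_{Y^{N-1}}^{\rho-j}.
\end{equation}
The canonical class of a non-uniruled projective manifold is pseudoeffective \cite{BDPP}. Pulling it back to a resolution of $g$ and pushing it forward to $Y^N$, we see that $\mathcal L$ is pseudoeffective. It therefore has nonnegative degree on the curve class $H^{m-1}\times\{y\}$, $y\in Y^{N-1}$, which is a positive multiple of a product of nef divisor classes. On $Y\times\{y\}$, the $j$-th summand of (\ref{plucker}) is a sum of copies of $\Omega_Y^j$. By Lemma \ref{negative}, the components of (\ref{plucker}) with $0<j<m$ vanish on each $Y\times\{y\}$, hence vanish.

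At the generic point, write $\Omega_{Y^N}=V\oplus V'$, where $V=\pr_1^*\Omega_Y$ and $V'$ is the sum of the other factors. Let $G=g^*\Omega_R\subset V\oplus V'$. Put $a=\dim(G\cap V)$, and let $b$ be the dimension of the projection of $G$ to $V$. Then $G$ has a basis
\[
v_1,\ldots,v_a,\quad v_{a+1}+v'_{a+1},\ldots,v_b+v'_b,\quad v'_{b+1},\ldots,v'_\rho,
\]
with the $v_i$ independent in $V$ and the $v'_i$ independent in $V'$. Its wedge product has a nonzero component in $\bigwedge^jV\otimes\bigwedge^{\rho-j}V'$ for every $j$ with $a\leq j\leq b$. Since $m\geq2$, it follows that $a=b=0$ or $a=b=m$.

So $G$ either projects to zero in $\pr_1^*\Omega_Y$ or contains it. As $g$ is $\mathfrak S_N$-invariant, the same alternative holds for all the factors. Thus $G=0$ or $G=\Omega_{Y^N}$.
\end{proof}

\subsection{Hypersurfaces over the function field of a curve}
We call a variety rationally connected if a smooth projective model is geometrically rationally connected. We use the following results.

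\begin{theo}\label{ghs}
(i) (\cite{GHS}) A projective rationally connected variety over the function field of a complex curve has a rational point. The base of the maximal rationally connected fibration of a complex projective variety is not uniruled.

(ii) (\cite{GHMS}) Let $\pi:\mathcal V\to\mathcal U$ be a projective morphism to a smooth quasi-projective complex variety. Assume that the pull-back of $\pi$ to every smooth irreducible curve mapping to $\mathcal U$ has a section. Then some subvariety of $\mathcal V$ dominates $\mathcal U$ with irreducible, rationally connected general fiber.
\end{theo}

In (ii), the hypothesis need only be checked on the very general member of one family of curves, depending only on $\mathcal U$ and on a bound for the relative dimension. The scheme $\mathcal V$ may therefore be reducible, as one can argue on each component.

\begin{prop}\label{adjoin}
Let $k$ be the function field of a complex curve, and $Y$ a smooth hypersurface over $k$ of dimension $m\geq2$ and degree $\geq2$. Let $U\subset Y_0^{(N)}$ be a dense open set. Let $Z$ be a projective $k$-scheme with $\dim Z<mN$ and $Z(k)=\emptyset$. Then there is a finite extension $k'$ of $k$ such that $U(k')\neq\emptyset$ and $Z(k')=\emptyset$.
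\end{prop}
\begin{proof}
We may assume $Z\neq\emptyset$. Choose models $\mathcal U\to C$ and $\mathcal Z\to C$ over a smooth curve with function field $k$, where $\mathcal U$ is a smooth quasi-projective variety and $\mathcal Z$ is projective over $C$. Suppose that there is no such $k'$. Then $\mathcal U\times_C\mathcal Z\to\mathcal U$ has a section over every smooth irreducible curve $C'\to\mathcal U$. If $C'$ dominates $C$, this follows from our supposition and properness. Otherwise, the family is constant and nonempty over $C'$.

Apply Theorem \ref{ghs}(ii) and restrict to the generic point of $C$. We get an integral subscheme $W\subset U\times_kZ$ whose generic fiber over $U$ is geometrically integral and rationally connected. As $U$ is geometrically integral over $k$, so are $W$ and the closure $W'$ of its image in $Z$.

Extend scalars to $\overline k$, which is isomorphic to $\C$ as a field. Let $W'_{\overline k}\dashrightarrow R$ be the maximal rationally connected fibration of a desingularization, with $R$ smooth and projective. Since $R$ is not uniruled, the dominant map $W_{\overline k}\dashrightarrow R$ contracts the general fibers of $W_{\overline k}\to U_{\overline k}$. It thus factors through a dominant map $Y^{(N)}_{\overline k}\dashrightarrow R$. But $\dim R\leq\dim Z<mN$, so $R$ is a point by Proposition \ref{images}. Hence $W'$ is rationally connected, and has a $k$-point by Theorem \ref{ghs}(i). This contradicts $Z(k)=\emptyset$.
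\end{proof}

In characteristic $0$, the rational points of $Y^{(M)}$ are the effective $0$-cycles of degree $M$. Taking for $Z$ the disjoint union of the $Y^{(M)}$ with $M<N$ prime to $p$, we obtain the following statement, which involves no genericity assumption.

\begin{coro}\label{curve}
Let $k$ and $Y$ be as in Proposition \ref{adjoin}, and let $p$ be a prime dividing the index of $Y$. For every $N$ prime to $p$, there is a finite extension $k'$ of $k$ with $m_p(Y_{k'})=N$. One can require a closed point of degree $N$ to lie in any given dense open subset of $Y$.
\end{coro}

\subsection{Proof of Theorems \ref{small} and \ref{composite}}
For a form $f$ over a field $L$, write $m_p(f/L)$ for the invariant $m_p$ of its projective zero locus. In this subsection $q$ is a power of $p$.

\begin{lemm}\label{blocks}
Let $f_0,\ldots,f_h$, with $h<q$, be forms of degree $q$ over $L$ in disjoint sets of variables. Assume $m_p(f_j/L)\geq N$ for all $j$, where $N\leq\infty$, and put $f=\sum_jt^jf_j$. If $F$ is an extension of $L((t))$ of degree $<N$ prime to $p$, every primitive vector $x$ over $F$ satisfies
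\[
v(f(x))\leq(q-1)\,v(t).
\]
In particular, $m_p(f/L(t))\geq m_p(f/L((t)))\geq N$.
\end{lemm}
\begin{proof}
By (\ref{ef}), $v(t)$ is prime to $p$, and no $f_j$ has a nontrivial zero over the residue field of $F$. So if the $j$-th block of $x$ is nonzero, the valuation of $t^jf_j(x)$ is $j\,v(t)$ plus $q$ times the least valuation of a coordinate in that block. These numbers are distinct modulo $q$, hence $v(f(x))$ is their minimum. A block containing a unit gives the bound.
\end{proof}

\begin{coro}\label{diagonal}
Let $k$ be a field, $s\in k^*$ and $\nu\leq q^r$. Put $\varphi_s=\sum_{i<\min(q,\nu)}s^ix_i^q$.

(i) One has $m_p\big(\Phi_{q,\nu}(s,t_2,\ldots,t_r)/k(t_2,\ldots,t_r)\big)=m_p(\varphi_s/k)$.

(ii) If $k$ is the function field of a complex curve and $s$ is a uniformizer at some place, then $m_p(\varphi_s/k)=\infty$.
\end{coro}
\begin{proof}
In (i), the inequality $\leq$ is obtained by setting the extra variables to zero. For the other one, expand $\Phi_{q,\nu}$ in powers of $t_r$. Up to renaming variables, each coefficient is a form $\Phi_{q,\nu'}(s,t_2,\ldots,t_{r-1})$ with $\nu'\leq\nu$. We conclude by Lemma \ref{blocks} and induction on $r$. For (ii), embed $k$ in $\C((s))$ and apply the lemma with $f_j=x_j^q$ and $N=\infty$.
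\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Take $q=d$ and $\nu=n+2$, and let $Y_s=\{\varphi_s=0\}$. This is a smooth hypersurface of dimension $m=\min(d-2,n)\geq2$.

(i) By Corollary \ref{diagonal}(ii), $p$ divides the index of $Y_{t_1}$ over $\C(t_1)$. Corollary \ref{curve} gives a finite extension $k'$ with $m_p(\varphi_{t_1}/k')=N$. By Corollary \ref{diagonal}(i), the field $L=k'(t_2,\ldots,t_r)$ satisfies $m_p(X_L)=N$.

(ii) Let $N_1<N_2<\cdots$ be the positive integers prime to $p$. We construct finite extensions $\C(t_1)=k_0\subset k_1\subset\cdots$ and elements $s_j\in k_{j-1}^*$ such that
\[
m_p(\varphi_{s_i}/k_j)=N_i\quad\text{for all }i\leq j.
\]
Given $k_{j-1}$, let $s_j$ be a uniformizer at one of its places. Let $Z$ be the disjoint union over $k_{j-1}$ of the $Y_{s_i}^{(M)}$, for $i\leq j$ and $M<N_i$ prime to $p$. It has dimension $<mN_j$. It has no rational point, by the induction hypothesis and Corollary \ref{diagonal}(ii). Proposition \ref{adjoin}, applied to $Y_{s_j}$, $N_j$ and $Z$, provides $k_j$.

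Over $k_\infty=\bigcup_jk_j$ we have $m_p(\varphi_{s_i}/k_\infty)=N_i$ for all $i$. By Corollary \ref{diagonal}(i), the field $F=k_\infty(t_2,\ldots,t_r)$ and the forms $\Phi_{d,n+2}(s_i,t_2,\ldots,t_r)$ have the required property.
\end{proof}

\begin{rema}
Take $d=4$ and $k'$ as in the proof of (i). By Lemma \ref{reduce}, the quartic double solid $t_2y^2=x_0^4+t_1x_1^4+t_1^2x_2^4+t_1^3x_3^4$ has $m_2=N$ over $k'(t_2)$. Here too, transcendence degree $2$ is the least possible, by Theorem \ref{ghs}(i).
\end{rema}

\begin{proof}[Proof of Theorem \ref{composite}]
Let $q'$ be the least power of $p$ with $q'\geq\max(q,4)$. Since $d\geq4$ and $(d,p)\neq(6,3)$, we can write $d=q'+bq$ with $b\geq0$. Let $Y$ be the hypersurface $\sum_{i<\min(q',n+2)}t_1^ix_i^{q'}=0$ over $\C(t_1)$. For each $N$ prime to $p$, Corollaries \ref{diagonal}(ii) and \ref{curve} give a finite extension $k_N$ of $\C(t_1)$ with $m_p(Y_{k_N})=N$, and a closed point $P_N$ of degree $N$ at which $x_0\neq0$.

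There are countably many fields $k_N$, so we can choose $a\in\C$ such that they are all unramified over $t_1=a$. Put
\[
\Phi=\Phi_{q',n+2}(t_1,\ldots,t_r),\qquad\Psi=\Phi_{q,n+2}(t_1-a,t_2,\ldots,t_r),
\]
and define $X$ by
\begin{equation}\label{smoothing}
\Phi\,\Psi^b+\lambda\,t_r^d\sum_ix_i^d=0 .
\end{equation}
As the Fermat hypersurface is smooth, so is $X$ for all but finitely many $\lambda\in\C$. We fix such a $\lambda$.

Fix $N$ and put $E=k_N(t_2,\ldots,t_{r-1})$. By Corollary \ref{diagonal}, the coefficients of the powers of $t_r$ in $\Phi$ have $m_p\geq N$ over $E$, and those in $\Psi$ have $m_p=\infty$, each being viewed as a form in its own variables. Let $x$ be a primitive vector over an extension of $E((t_r))$ of degree $<N$ prime to $p$. Lemma \ref{blocks} gives
\[
v\big(\Phi(x)\Psi(x)^b\big)\leq\big(q'-1+b(q-1)\big)\,v(t_r)<d\,v(t_r).
\]
So $x$ does not satisfy (\ref{smoothing}), and $m_p(X_{E((t_r))})\geq N$.

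Modulo $t_r$, equation (\ref{smoothing}) becomes $\overline\Phi\,\overline\Psi{}^b=0$. View $P_N$ as a closed point of degree $N$ of $\PP^{n+1}_E$, by setting the extra coordinates to zero. Since $r\geq2$ and $Y$ is smooth, $P_N$ is a smooth point of $\overline\Phi=0$. Moreover $\overline\Psi(P_N)\neq0$: the form $\overline\Psi$ has $m_p=\infty$ in its own variables, these include $x_0$, and $N$ is prime to $p$. So $P_N$ is a smooth point of the special fiber.

By Hensel's lemma, $P_N$ lifts to an effective $0$-cycle of degree $N$ on $X$ over the henselization of $E(t_r)$ at $t_r=0$. This field is algebraic over $K$ and is contained in $E((t_r))$. The cycle is therefore defined over a finite extension $L$ of $K$ contained in $E((t_r))$, and $m_p(X_L)=N$.
\end{proof}

\end{document}
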